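# Sequential Imputation Needs Only Logarithmically Many Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential imputation and its resampled version, particle learning, fit Bayesian mixture and missing data models in one pass, storing one sufficient statistic per particle. How fast the number $N$ of particles must grow with the sample size $n$ has been disputed, and both linear and exponential growth have been suggested. We settle the question for i.i.d. data from regular models whose complete data form an exponential family, with the parameter drawn from the prior. If resampling is done only at times $2,4,8,\ldots$, then $N/\log n\to\infty$ suffices to estimate the marginal likelihood, and the posterior in total variation, at all times up to $n$. No unbiased resampling rule estimates the marginal likelihood consistently with $N=O(\log n)$. Without resampling the threshold is $n^{\kappa}$, where $\kappa$ is half the trace of the fraction of missing information.

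## 1. Introduction

This paper determines the number of particles that sequential imputation requires, and shows that a simple resampling schedule attains the best possible order.

Sequential imputation was introduced by Kong, Liu and Wong [14] for Bayesian problems that would be easy if some latent variables were observed. Each particle fills in the latent variables as the observations arrive, and an importance weight corrects for the fact that later observations were ignored. Liu and Chen [15] added resampling. When the complete data have a sufficient statistic, neither the observations nor the imputations need to be stored. This is the basis of the filters of Storvik [19] and Fearnhead [10] and of *particle learning* [1, 2]. Section 2 describes the algorithm and gives two finite-sample error bounds that need no regularity conditions.

The difficulty is that an imputation is never revised. Without resampling the weights become uneven, and with resampling the particles come to share their early imputations. Chopin et al. [6] argued that this degeneracy is unavoidable unless $N$ grows exponentially with $n$. They supported their case with simulations of Poisson mixtures and with a toy calculation in which $N$ must be proportional to $n$. The proponents of particle learning disagreed, and [6] closes the exchange by noting that no rule had been given for increasing the computational effort with the number of observations.

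In Section 3 we give such a rule for i.i.d. latent variable models, including those Poisson mixtures. The average sufficient statistic of a particle follows a stochastic approximation recursion with steps $1/k$, so its natural time scale is $\log k$. This suggests resampling only when the sample size doubles. Section 3.2 shows that $N/\log n\to\infty$ is then sufficient. Section 3.3 shows that the same condition is necessary for the marginal likelihood under every unbiased resampling rule, even one that sees future data. Section 3.4 finds the exact polynomial threshold for the original algorithm of [14], which does not resample.

Section 4 discusses the scope of these results. The proofs are collected in the Appendix.

## 2. Sequential Imputation

### 2.1 Algorithm and Examples

Let $\theta$ have prior density $\pi$ on an open set $\Theta\subset\mathbb R^d$. Given $\theta$, let $Y_k=(X_k,Z_k)$, $k\ge1$, be i.i.d. with positive density $p_\theta(x,z)$ with respect to a measure $\nu(dx)\mu_x(dz)$. Only the $X_k$ are observed. We write $p_\theta$ for marginal and conditional densities given $\theta$, and $p$ for those obtained by integrating $\theta$ out. The joint law of $\theta$, the $Y_k$ and the draws made by the algorithm is $P$, and $P_\theta$ is this law given $\theta$.

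The quantities of interest are the marginal likelihood $m_k=p(X_{1:k})$ and the posterior density $\pi_k=\pi(\cdot\mid X_{1:k})$. For a path $z_{1:k}$, put $y_l=(X_l,z_l)$ and $q_k(z)=p(z\mid X_k,y_{1:k-1})$, so that

$$
p(y_{1:k})=p(y_{1:k-1})\,p(X_k\mid y_{1:k-1})\,q_k(z_k). \tag{2.1}
$$

**SI Algorithm.** Start with $N$ empty paths, each of weight $1/N$. For $k=1,2,\ldots$:

1. Optionally, resample the weighted paths.
2. Independently for each $i$, draw $z_k^i$ from the density $q_k$ of path $i$, and multiply its weight by $p(X_k\mid y^i_{1:k-1})$. Call the new weight $w_k^i$.
3. Report $\hat m_k=\sum_iw_k^i$ and $\hat\pi_k=\hat m_k^{-1}\sum_iw_k^i\,\pi(\cdot\mid y^i_{1:k})$.

A resampling rule is *unbiased* if it replaces $\sum_iw^i\delta_{z^i}$ by another nonnegative combination of $N$ point masses whose conditional expectation is the old one. The rule may depend on the run so far and on all the observations, including future ones. This covers the multinomial, residual and systematic schemes, at fixed or adaptive times. It also covers particle learning for mixtures [2], which looks one observation ahead.

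*Multinomial resampling* to size $N'$ draws $N'$ paths independently, with probabilities proportional to the weights, and divides the total weight equally among them.

We measure the error by

$$
W_k=\frac{\hat m_k}{m_k},\qquad D_k=\int_\Theta|W_k\hat\pi_k-\pi_k|\,d\theta .
$$

Since $|W_k-1|\le D_k$ and $\int|\hat\pi_k-\pi_k|\le2D_k$, a small $D_k$ means that both estimates are accurate.

**Example 2.1** (*Poisson mixture*). Given $\theta$, let $Z=l$ with probability $\omega_l$, $l=1,\ldots,K$, where $K\ge2$. Given $Z=l$, let $X$ be Poisson with mean $\xi_l$. Under Dirichlet and gamma priors, all densities in the algorithm are explicit [2, 6]. A particle needs only the number and the sum of the observations it has assigned to each component.

**Example 2.2** (*Missing coordinates*). Let the complete observation be $N_d(\theta,\mathrm{Id})$, with a normal prior on $\theta$. Suppose each coordinate is missing independently with known probability $\rho\in(0,1)$. Then $X$ records the missingness pattern and the observed coordinates, and $Z$ holds the rest. A particle needs only the sum of its completed vectors.

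### 2.2 Two General Bounds

Both bounds start from the standard unbiasedness property of particle methods [8], in the following form.

**Lemma 2.3.** *Fix $X_{1:n}$ and a positive probability density $\gamma$ for $z_{1:n}$. Put*

$$
v_k^i=w_k^i\,\gamma(z^i_{1:k})/p(y^i_{1:k}),\qquad V_k=\sum_iv_k^i .
$$

*For any $\gamma$-integrable $f$ and any unbiased rule, $\sum_iv^i_k\,\gamma(f\mid z^i_{1:k})$ is a martingale through steps 1 and 2, with mean $\gamma(f)$.*

Indeed, step 1 preserves conditional expectations, and by (2.1) step 2 multiplies $v^i$ by $\gamma(z^i_k\mid z^i_{1:k-1})/q_k(z_k^i)$.

Two choices of $\gamma$ will be used. If $\gamma=p(z_{1:n}\mid X_{1:n})$, then $V_n=W_n$. If $\gamma=\prod_kp_\theta(z_k\mid X_k)$, Bayes' formula gives

$$
V_k=W_k\,\hat\pi_k(\theta)/\pi_k(\theta)\qquad\text{for every }k\le n. \tag{2.2}
$$

Thus the error of the unnormalized posterior density at the true parameter is a martingale in $k$. This allows us to control all times at once, without any forgetting property.

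For the upper bound, fix $0=n_0<n_1<\cdots<n_L=n$. Start with $N_0$ particles, and resample multinomially to size $N_j$ just after the report at time $n_j$, $1\le j<L$, and at no other time. Along the true latent variables, define

$$
R_j=\frac{p_\theta(Z_{1:n_{j+1}}\mid X_{1:n_{j+1}})}{p(Z_{1:n_j}\mid X_{1:n_j})\prod_{k=n_j+1}^{n_{j+1}}q_k(Z_k)} .
$$

By (2.1),

$$
R_j=\frac{p_\theta(Y_{1:n_{j+1}})}{p(Y_{1:n_{j+1}})}\;\frac{p(X_{1:n_j})}{p_\theta(X_{1:n_j})}\prod_{k=n_j+1}^{n_{j+1}}\frac{p(X_k\mid Y_{1:k-1})}{p_\theta(X_k)} . \tag{2.3}
$$

**Proposition 2.4.** *Let $T=\sum_{j<L}R_j/N_j$. For $a>0$ and $0<\varepsilon\le1$,*

$$
P\Big(\max_{k\le n}D_k>\varepsilon\Big)\le\frac{\sqrt{2a}+2P(T>a)}{\varepsilon}.
$$

The proof, in Appendix A.1, truncates along the true path. Similar devices are used for branching processes by Lyons, Pemantle and Peres [16] and for importance sampling by Chatterjee and Diaconis [4].

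For the lower bound, let

$$
\delta_k=\int\big|p(z\mid X_{1:n},Z_{1:k-1})-q_k(z)\big|\,\mu_{X_k}(dz),
$$

with $q_k$ evaluated along the true path. This measures how much the future observations would change the $k$th imputation.

**Proposition 2.5.** *For any unbiased rule with $N$ particles, $e=\mathbb E(\sqrt{W_n}-1)^2$ satisfies*

$$
\sum_{k=1}^n\frac1k\Big(\mathbb E\min\{1,\sqrt k\,\delta_k\}-12e\Big)_+^2\le100\,Ne .
$$

The reason, made precise in Appendix A.2, is that unbiased resampling cannot remove the noise that step 2 adds to a martingale.

## 3. The Number of Particles

Let $s=\nabla_\theta\log p_\theta(Y)$ be the complete-data score and $\bar s=\mathbb E_\theta(s\mid X)$ the observed-data score. Write $\mathcal I(\theta)$ and $\mathcal J(\theta)$ for their covariance matrices. The *fraction of missing information* [9] is $\Lambda=\mathrm{Id}-\mathcal I^{-1}\mathcal J$, and we set

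$$
\kappa(\theta)=\tfrac12\operatorname{tr}\Lambda(\theta).
$$

Assume the following:

- ⟨M1⟩ $p_\theta(y)\propto p_0(y)e^{\theta't(y)}$ is a minimal exponential family, and $\Theta$ is an open convex subset of its natural parameter space.
- ⟨M2⟩ $\pi$ is positive and continuously differentiable on $\Theta$.
- ⟨M3⟩ $\mathcal J(\theta)$ is nonsingular for almost every $\theta$.

A smooth change of parameter affects neither the algorithm nor $\kappa$. Identifiability is not assumed, so label switching is allowed.

Example 2.2 satisfies M1–M3 with $\kappa=d\rho/2$. Example 2.1 satisfies M1 and M2 with $d=2K-1$. There, a null vector of $\mathcal J$ would give a nontrivial identity $\sum_l(a_l+b_lx)\xi_l^x=0$ for all integers $x\ge0$. This is impossible when the $\xi_l$ are distinct, so M3 holds. Also $\kappa>0$, because $Z$ is not a function of $X$.

### 3.1 Review of Earlier Results

Kong, Liu and Wong [14] showed that the standardized weights form a martingale when the data are treated as random, so their variance increases with $n$. Hairault, Robert and Rousseau [12] recommend the unresampled algorithm for the marginal likelihood of mixtures, on the basis of simulations. Chatterjee and Diaconis [4] reduce the sample size question for any importance sampler to the typical size of a log likelihood ratio. We compute that size in Section 3.4.

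With resampling at every step, and under mixing conditions, the relative variance of $\hat m_n$ is $O(n/N)$ [3]. Those conditions fail in the presence of a static parameter. Estimates of additive path functionals can have variance of order $n^2/N$ [18]; see Kantas et al. [13] for the consequences for sufficient statistic methods. The finite-sample bounds of Marion, Mathews and Schmidler [17] require Markov moves that mix. Golowich et al. [11] prove general guarantees for particle filters, and a nearly logarithmic worst-case lower bound for methods without lookahead.

Resampling at increasingly rare times is a known feature of the algorithms of Chopin [5] and of Chopin, Jacob and Papaspiliopoulos [7]. Those algorithms restore diversity by Markov chain moves that revisit all past data. We know of no earlier result showing that a sublinear number of particles suffices for the SI algorithm, which revisits nothing.

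### 3.2 Resampling at Doubling Times

The *doubling schedule* is the scheme of Proposition 2.4 with $n_0=0$ and $n_j=2^j$ for $j\ge1$. The following theorem is proved in Appendix A.4.

**Theorem 3.1.** *Assume M1–M3 and use the doubling schedule.*

(i) *If $N_j=N$ for all $j$, and $N/\log n\to\infty$ as $n\to\infty$, then $\max_{k\le n}D_k\to0$ in probability.*

(ii) *If $N_j=\lceil Nb_j\rceil$, where $b_j>0$ and $\sum_j1/b_j<\infty$, then $\sup_{k\ge1}D_k\to0$ in probability as $N\to\infty$.*

**Remark 3.2.** Take $b_j=(j+1)^{1+\eta}$ in (ii), for any $\eta>0$. In conjugate models this gives a one-pass algorithm whose memory and work at observation $k$ are $O(N\log^{1+\eta}k)$ numbers and operations. For $N$ large enough, with high probability its error stays small forever. The posterior is approximated in total variation, so in Example 2.1 all $K!$ modes receive the correct mass.

### 3.3 Arbitrary Resampling

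No other unbiased rule improves the order in Theorem 3.1(i). The proof is in Appendix A.5.

**Theorem 3.3.** *Assume M1–M3 and $P\{\kappa(\theta)>0\}>0$. There are constants $c>0$ and $n^*$, depending only on the model and the prior, such that*

$$
\mathbb E\big(\sqrt{W_n}-1\big)^2\ge c\,\min\Big\{1,\frac{\log n}{N}\Big\}
$$

*for all $n\ge n^*$, all $N\ge1$ and every unbiased resampling rule.*

Since $\mathbb EW_n=1$, convergence of $W_n$ to $1$ in probability implies convergence in $L^1$. Also $(\sqrt w-1)^2\le|w-1|$. The two theorems therefore give an exact answer.

**Corollary 3.4.** *Under the assumptions of Theorem 3.3, there are unbiased resampling rules for which $\hat m_n/m_n\to1$ in probability if and only if $N/\log n\to\infty$.*

### 3.4 No Resampling

For the original algorithm of [14] the threshold depends on $\theta$. We therefore add:

- ⟨M4⟩ $\kappa(\theta)$ is almost surely equal to a measurable function of $(X_1,X_2,\ldots)$.

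This holds when the model is identifiable up to relabeling, as in both examples.

**Theorem 3.5.** *Assume M1–M4. Fix $\alpha\ge0$, let $N=\lceil n^\alpha\rceil$, and never resample. As $n\to\infty$:*

(i) *$D_n\to0$ in probability on the event $\{\kappa(\theta)<\alpha\}$;*

(ii) *$\hat m_n/m_n\to0$ in probability on the event $\{\kappa(\theta)>\alpha\}$.*

The proof is in Appendix A.6.

**Remark 3.6.** We always have $\kappa<d/2$, so the threshold is polynomial in $n$. In Example 2.2 with $d=20$ and $\rho=0.3$ it is $n^3$. Resampling about $\log_2n$ times lowers it to $\log n$.

## 4. Discussion

For the models considered here, degeneracy forces $N$ to grow with $n$, but only logarithmically. This does not contradict the simulations or the toy calculation in [6], where resampling is done at every step. It shows that the loss seen there can be avoided by changing the schedule.

Our limits are taken under the Bayesian joint law. The statements of convergence in probability remain true if $\theta$ is drawn from any other density on $\Theta$, by absolute continuity. We have not proved them for each fixed $\theta$, or for misspecified models. The model is also held fixed, and the constants may be large when $d$ is large.

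The lower bound concerns the marginal likelihood and conditionally independent imputations. It does not exclude that the posterior alone can be approximated with fewer particles, or that dependent draws in step 2 do better. It would also be useful to know whether resampling triggered by the effective sample size attains the order $\log n$.

Finally, independence of the $Y_k$ is used in (2.2). In a state-space model the weights also degenerate on the time scale of the hidden state, and our results do not apply.

## Appendix: Proofs

### A.1 Proof of Proposition 2.4

Let $\sigma$ be the first $j\le L$ with $W_{n_j}>2$, or $\sigma=L$ if there is none, and put $\tau=n_\sigma$.

Condition on $(\theta,X_{1:n})$ and apply Lemma 2.3 with $\gamma=\prod_kp_\theta(z_k\mid X_k)$, which is the conditional law of $Z_{1:n}$. Regard $R_j$ and $T$ as functions of the path, and set

$$
g=1\{T\le a\},\qquad g_j=\gamma(g\mid z_{1:n_j}),\qquad V_j'=\sum_iv^i_{n_j}\,g_j(z^i).
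$$

Then $V'_j$ is a martingale with $V_0'=\gamma(T\le a)$.

Given the system at time $n_j$, the $N_j$ paths at time $n_{j+1}$ are i.i.d. By (2.1),

$$
v^i_{n_{j+1}}=W_{n_j}R_j(z^i)/N_j .
$$

Since $0\le g_{j+1}\le1$, the conditional variance of $V'_{j+1}$ is at most the conditional expectation of

$$
\frac{W_{n_j}}{N_j}\sum_iv^i_{n_{j+1}}R_j(z^i)\,g_{j+1}(z^i).
$$

On $\{j<\sigma\}$ we have $W_{n_j}\le2$. By Lemma 2.3, the sum over $i$ has mean $\gamma(R_jg)$. Orthogonality of martingale increments now gives

$$
\mathbb E\{(V'_\sigma-V'_0)^2\mid\theta,X_{1:n}\}\le2\sum_{j<L}\frac{\gamma(R_jg)}{N_j}=2\gamma(Tg)\le2a .
$$

The difference $V_\tau-V'_\sigma$ is nonnegative, with conditional mean $1-V_0'=\gamma(T>a)$. Hence

$$
\mathbb E\{|V_\tau-1|\mid\theta,X_{1:n}\}\le\sqrt{2a}+2P(T>a\mid\theta,X_{1:n}). \tag{A.1}
$$

Let $\mathscr F_k$ be generated by $X_{1:k}$ and the run up to the report at time $k$. Given $\mathscr F_k$, the density of $\theta$ is $\pi_k$, so (2.2) yields

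$$
D_k=\mathbb E(|V_k-1|\mid\mathscr F_k). \tag{A.2}
$$

Because $V_k$ is a martingale for the larger filtration $\mathscr F_k\vee\sigma(\theta,X_{1:n})$, $D_k$ is an $\mathscr F_k$-submartingale. Also $\tau$ is an $\mathscr F_k$-stopping time. Doob's inequality gives

$$
P\Big(\max_{k\le\tau}D_k>\varepsilon\Big)\le\varepsilon^{-1}\mathbb ED_\tau=\varepsilon^{-1}\mathbb E|V_\tau-1| .
$$

If $\tau<n$, then $D_\tau\ge W_\tau-1>1\ge\varepsilon$. So the event on the left equals $\{\max_{k\le n}D_k>\varepsilon\}$. Taking expectations in (A.1) completes the proof. ∎

### A.2 Proof of Proposition 2.5

Apply Lemma 2.3 with $\gamma=p(z_{1:n}\mid X_{1:n})$, so that $V_0=1$ and $V_n=W_n$. Let $\varphi(v)=(\sqrt v-1)^2$. This function is convex, so neither step of the algorithm decreases $\mathbb E\varphi(V)$.

Let $\tilde v^i$ be the values of $v^i$ just before step 2 at time $k$, and let $u=\sum_i\tilde v^i$. Write $\mathbb E'$ for expectation given the observations and the run up to that point. Then $V_k-u=\sum_i\zeta_i$, where the $\zeta_i$ are conditionally independent and centered, and $\mathbb E'|\zeta_i|=\tilde v^i\delta_k(z^i)$.

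Symmetrization, Khinchine's inequality with constant $2^{-1/2}$ [20], and the Cauchy–Schwarz inequality give

$$
\mathbb E'|V_k-u|\ge\frac1{\sqrt8}\,\mathbb E'\Big(\sum_i\zeta_i^2\Big)^{1/2}\ge\frac{U_k}{\sqrt{8N}},
$$

where $U_k=\sum_i\tilde v^i\min\{\delta_k(z^i),k^{-1/2}\}$.

For $u>0$ we have $\mathbb E'V_k=u$ and $\mathbb E'(\sqrt{V_k}+\sqrt u)^2\le4u$. Therefore

$$
\mathbb E'\varphi(V_k)-\varphi(u)=\frac{\mathbb E'(\sqrt{V_k}-\sqrt u)^2}{\sqrt u}\ge\frac{(\mathbb E'|V_k-u|)^2}{4u^{3/2}}\ge\frac{U_k^2\,1\{u\le2\}}{100N}.
$$

The outer inequality is trivial when $u=0$. Summing over $k$ and using Jensen's inequality,

$$
100Ne\ge\sum_{k\le n}\big\{\mathbb E(U_k;\,u\le2)\big\}^2 .
$$

By Lemma 2.3, $\mathbb EU_k=\mathbb E\min\{\delta_k,k^{-1/2}\}$. Moreover $U_k\le k^{-1/2}u$, and $u\le12\varphi(u)$ when $u>2$. Thus $\mathbb E(U_k;u>2)\le12k^{-1/2}e$, and the proposition follows. ∎

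### A.3 Likelihood Expansions

Fix $\theta$ with $\mathcal J(\theta)$ nonsingular. After a linear change of parameter we may assume $\mathcal I(\theta)=\mathrm{Id}$, so that $2\kappa=d-\operatorname{tr}\mathcal J$. Write $s_k$ and $\bar s_k$ for the scores of $Y_k$ and $X_k$, and put

$$
S_k=\sum_{l\le k}s_l,\qquad\bar S_k=\sum_{l\le k}\bar s_l,\qquad\lambda_k=S_k/k .
$$

The notation $\tilde O(a_k)$ means $O(a_k\log^ck)$ almost surely, for some constant $c$. Parts (a) and (b) of the next lemma are versions of the classical Laplace expansion.

**Lemma A.1.** *Assume M1–M3. For almost every $\theta$, the following hold $P_\theta$-almost surely.*

(a) $\displaystyle\log\frac{p_\theta(Y_{1:k})}{p(Y_{1:k})}=\frac d2\log k-\frac{|S_k|^2}{2k}+O(1)$.

(b) $\displaystyle\log\frac{p_\theta(X_{1:k})}{p(X_{1:k})}=\frac d2\log k-\frac{\bar S_k'\mathcal J^{-1}\bar S_k}{2k}+O(1)$.

(c) *The series* $\displaystyle\sum_{k\ge1}\Big\{\log\frac{p(X_{k+1}\mid Y_{1:k})}{p_\theta(X_{k+1})}-\lambda_k'\bar s_{k+1}+\tfrac12\lambda_k'\mathcal J\lambda_k\Big\}$ *converges.*

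(d) $\displaystyle\frac{q_{k+1}(Z_{k+1})}{p_\theta(Z_{k+1}\mid X_{k+1})}=1+\lambda_k'(s_{k+1}-\bar s_{k+1})+\tilde O(k^{-1})$.

*Proof.* Choose $r>0$ such that $\Theta$ contains the closed ball of radius $r$ about $\theta$ and $\mathbb E_\theta e^{2r|s|}<\infty$. Define

$$
\Gamma(h)=\log\mathbb E_\theta e^{h's},\qquad\Gamma_x(h)=\log\mathbb E_\theta(e^{h's}\mid X=x).
$$

The complete-data and observed-data log likelihood ratios of $\theta+h$ to $\theta$ are $h's-\Gamma(h)$ and $\Gamma_x(h)-\Gamma(h)$.

Let $B(x)=1+\log\mathbb E_\theta(e^{2r|s|}\mid X=x)$. Then $\mathbb E_\theta e^{B(X)}<\infty$, and so $|s_k|+B(X_k)=O(\log k)$ almost surely. The derivatives of $\Gamma_x$ at $h$ are cumulants of $s$ under its conditional law tilted by $e^{h's}$. For $|h|\le r$, the mean of $e^{r|s|}$ under that law is at most $e^{2B(x)}$. Hence the derivatives of order $l\le3$ are bounded by $CB(x)^l$ on $|h|\le r$.

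Put $r_k=k^{-1/2}\log k$. By the law of the iterated logarithm, $|S_k|+|\bar S_k|=o(kr_k)$.

*Part (a).* Let $\ell_k(h)=h'S_k-k\Gamma(h)$. Uniformly on $|h|\le r_k$,

$$
e^{\ell_k(h)}\pi(\theta+h)=\pi(\theta)\,e^{h'S_k-k|h|^2/2}\{1+\tilde O(k^{-1/2})\}.
$$

On $|h|=r_k$ we eventually have $\ell_k\le-\frac13\log^2k$. Since $\ell_k$ is concave and $\ell_k(0)=0$, the same bound holds for $|h|>r_k$. Integrating gives (a).

Let $\Pi_k$ be the posterior law of $h$ given $Y_{1:k}$. The same estimates show that $\Pi_k(|h|>r_k)=O(k^{-b})$ for every $b$, and that

$$
\bar h_k:=\int_{|h|\le r_k}h\,d\Pi_k=\lambda_k+\tilde O(k^{-1}),\qquad C_k:=\int_{|h|\le r_k}hh'\,d\Pi_k=\tilde O(k^{-1}).
$$

*Part (b).* Uniformly on $|h|\le r$, the observed-data log likelihood ratio is

$$
h'\bar S_k-\tfrac12k\,h'\mathcal J_kh+O(k|h|^3),
$$

where

$$
\mathcal J_k=\mathrm{Id}-k^{-1}\sum_{l\le k}\operatorname{Cov}_\theta(s\mid X_l)=\mathcal J+\tilde O(k^{-1/2}).
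$$

So for some $c,r'>0$ it is eventually below $-c\log^2k$ on $r_k\le|h|\le r'$. As in (a), the expansion (b) therefore holds if the integral defining $p(X_{1:k})$ is restricted to any neighborhood $O$ of $\theta$ within distance $r'$.

This restriction multiplies $p(X_{1:k})$ by $\pi_k(O)$. By Lévy's martingale theorem, $\pi_k(O)\to P(\theta\in O\mid X_1,X_2,\ldots)$ almost surely, and the limit is almost surely positive on $\{\theta\in O\}$. This holds simultaneously for all $O$ in a countable base of open sets. Part (b) follows for almost every $\theta$.

*Parts (c) and (d).* With $x=X_{k+1}$,

$$
\frac{p(x\mid Y_{1:k})}{p_\theta(x)}=\int e^{\Gamma_x(h)-\Gamma(h)}\,d\Pi_k(h).
$$

The part of the integral over $|h|>r_k$ is nonnegative, with conditional mean $\Pi_k(|h|>r_k)$ given $Y_{1:k}$. After multiplication by $k^2$ these means are still summable, so this part is $O(k^{-2})$ almost surely.

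Let $\Omega_{k+1}=\mathbb E_\theta(ss'\mid X_{k+1})-\mathrm{Id}$, which is centered and has all moments. Taylor expansion on $|h|\le r_k$ gives

$$
\frac{p(X_{k+1}\mid Y_{1:k})}{p_\theta(X_{k+1})}=1+\bar h_k'\bar s_{k+1}+\tfrac12\operatorname{tr}(C_k\Omega_{k+1})+\tilde O(k^{-3/2}). \tag{A.3}
$$

Taking logarithms, the $k$th term in (c) equals

$$
(\bar h_k-\lambda_k)'\bar s_{k+1}+\tfrac12\operatorname{tr}(C_k\Omega_{k+1})-\tfrac12\lambda_k'(\bar s_{k+1}\bar s_{k+1}'-\mathcal J)\lambda_k+\tilde O(k^{-3/2}).
$$

The first three terms are conditionally centered given $Y_{1:k}$, with conditional variance $\tilde O(k^{-2})$. Their sum over $k$ thus converges almost surely, which proves (c).

The same argument with $h's_{k+1}$ in place of $\Gamma_x(h)$ gives

$$
p(Y_{k+1}\mid Y_{1:k})/p_\theta(Y_{k+1})=1+\lambda_k's_{k+1}+\tilde O(k^{-1}).
$$

Dividing by (A.3) proves (d). ∎

Subtracting (b) from (a), we obtain

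$$
\log\frac{p_\theta(Z_{1:n}\mid X_{1:n})}{p(Z_{1:n}\mid X_{1:n})}=O_P(1). \tag{A.4}
$$

### A.4 Proof of Theorem 3.1

The main step is to bound each $R_j$ by a variable whose mean does not grow with $j$.

**Lemma A.2.** *For almost every $\theta$ there are nonnegative random variables $Q_m$, defined for large $m$, such that $\sup_m\mathbb E_\theta Q_m<\infty$ and, under the doubling schedule, $R_j=O(Q_{2^j})$ $P_\theta$-almost surely.*

*Proof.* Let $\psi(\beta)=\log\mathbb E_\theta e^{\beta'\bar s}$. Its Hessian is continuous and positive definite on $|\beta|\le r$. On that ball, therefore,

$$
\psi(\beta)=\tfrac12\beta'\mathcal J\beta+O(|\beta|^3),\qquad c_1|\beta|\le|\nabla\psi(\beta)|\le c_2|\beta| ,
$$

with $c_1>0$. For large $m$ and $|u|\le\log m$, define

$$
\beta_k=\begin{cases}u/\sqrt m,&k\le m,\\ \lambda_{k-1}1\{|\lambda_{k-1}|\le r\},&m<k\le2m,\end{cases}
$$

and

$$
Q_m=e^{-|S_{2m}|^2/4m}\int_{|u|\le\log m}\ \prod_{k=1}^{2m}e^{\beta_k'\bar s_k-\psi(\beta_k)}\,du .
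$$

We first compare $Q_m$ with $R_j$, where $m=2^j$. Since $|\bar S_m|=o(\sqrt m\log m)$, the integral over $u$ of the first $m$ factors is almost surely asymptotic to a positive constant times $\exp(\bar S_m'\mathcal J^{-1}\bar S_m/2m)$. By Lemma A.1(c) and $\lambda_k=\tilde O(k^{-1/2})$, the product of the last $m$ factors is asymptotic to the product in (2.3). Now apply Lemma A.1(a) at time $2m$ and Lemma A.1(b) at time $m$. The powers of $m$ in (2.3) cancel, and we get $R_j=O(Q_m)$.

To bound the mean, note that $\beta_k$ depends only on $u$ and $Y_{1:k-1}$. The product in $Q_m$ is therefore the density of a probability measure $\tilde P_u$ with respect to $P_\theta$, and

$$
\mathbb E_\theta Q_m=\int_{|u|\le\log m}\tilde{\mathbb E}_u\,e^{-|S_{2m}|^2/4m}\,du . \tag{A.5}
$$

This change of measure leaves the law of $Z_k$ given $X_k$ unchanged. Hence under $\tilde P_u$ the conditional mean of $s_k$ given the past is $\nabla\psi(\beta_k)$. Its conditional moments of each order are bounded uniformly, because $|\beta_k|\le r$. Put

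$$
M^*=\max_{k\le2m}\Big|S_k-\sum_{l\le k}\nabla\psi(\beta_l)\Big| .
$$

Burkholder's inequality bounds $\tilde{\mathbb E}_u(M^*/\sqrt m)^{d+1}$ uniformly in $m$ and $u$.

For $m\le k\le2m$,

$$
|S_k|\le|S_{2m}|+2M^*+\frac{c_2}m\sum_{l=k}^{2m-1}|S_l| .
$$

When $m\ge2c_2$, we can absorb the term $l=k$ and apply the discrete Gronwall inequality backward in time. This gives

$$
|S_m|\le2e^{2c_2}(|S_{2m}|+2M^*).
$$

On the other hand, $|S_m|\ge c_1\sqrt m\,|u|-M^*$. Combining the two bounds,

$$
1+|u|\le C\Big(1+\frac{|S_{2m}|}{\sqrt m}\Big)\Big(1+\frac{M^*}{\sqrt m}\Big).
$$

Since $(1+x)^{d+1}e^{-x^2/4}$ is bounded on $x\ge0$, the integrand in (A.5) is at most $C'(1+|u|)^{-d-1}$. This is integrable over $\mathbb R^d$. ∎

*Proof of Theorem 3.1.* For (i), take $L=\lceil\log_2n\rceil$. By Lemma A.2 and Markov's inequality, $L^{-1}\sum_{j<L}R_j$ is bounded in $P_\theta$-probability for almost every $\theta$. Hence $T\to0$ in $P_\theta$-probability, and in $P$-probability by dominated convergence. Apply Proposition 2.4, and let $n\to\infty$ and then $a\to0$.

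For (ii), Lemma A.2 shows that $\sum_jR_j/b_j<\infty$ almost surely. For every $L$ we have $T\le N^{-1}\sum_jR_j/b_j$. In Proposition 2.4, let $L\to\infty$, then $N\to\infty$, then $a\to0$. ∎

### A.5 Proof of Theorem 3.3

Define the $L^1(\mu_{X_k})$ distances

$$
\delta_k^\circ=\|p_\theta(\cdot\mid X_k)-q_k\|_1,\qquad\epsilon_k=\|p_\theta(\cdot\mid X_k)-p(\cdot\mid X_{1:n},Z_{1:k-1})\|_1 ,
$$

so that $\delta_k\ge\delta^\circ_k-\epsilon_k$. Let $H_n=\sum_{k\le n}1/k$.

First consider $\delta_k^\circ$. By the conditional Jensen inequality,

$$
\mathbb E\min\{1,\sqrt k\,\delta_k^\circ\}\ge\mathbb E\min\Big\{1,\sqrt k\,\Big|\frac{q_k(Z_k)}{p_\theta(Z_k\mid X_k)}-1\Big|\Big\}.
$$

Given $\theta$, Lemma A.1(d) and the central limit theorem show that the right side converges to $\mathbb E_\theta\min\{1,|\Xi'(s-\bar s)|\}$. Here $\Xi$ is standard normal and independent of $Y$. This limit is positive when $\kappa(\theta)>0$. Averaging over $\theta$, we find $c_0>0$ such that

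$$
\liminf_k\,\mathbb E\min\{1,\sqrt k\,\delta_k^\circ\}\ge2c_0 . \tag{A.6}
$$

Next consider $\epsilon_k$. The Hellinger affinity $a_k$ of the two densities defining $\epsilon_k$ satisfies $a_k^2\le1-\epsilon_k^2/4$, so $a_k\le e^{-\epsilon_k^2/8}$. Given $(\theta,X_{1:n})$, the product

$$
\prod_{k\le n}\frac1{a_k}\Big\{\frac{p(Z_k\mid X_{1:n},Z_{1:k-1})}{p_\theta(Z_k\mid X_k)}\Big\}^{1/2}
$$

has mean one. Markov's inequality and (A.4) then give $\sum_{k\le n}\epsilon_k^2=O_P(1)$. By the Cauchy–Schwarz inequality,

$$
\frac1{H_n}\sum_{k\le n}\frac1k\min\{1,\sqrt k\,\epsilon_k\}\le\min\Big\{1,\Big(H_n^{-1}\sum_{k\le n}\epsilon_k^2\Big)^{1/2}\Big\},
$$

and the mean of the right side tends to zero. Together with (A.6), this shows that for all large $n$,

$$
H_n^{-1}\sum_{k\le n}k^{-1}\,\mathbb E\min\{1,\sqrt k\,\delta_k\}\ge c_0 .
$$

None of these quantities depends on $N$ or on the resampling rule. Proposition 2.5 and Jensen's inequality give $H_n(c_0-12e)_+^2\le100Ne$. Hence either $e\ge c_0/24$ or $e\ge c_0^2H_n/(400N)$. ∎

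### A.6 Proof of Theorem 3.5

There is now a single block, with ratio $R_0$. By (2.3) and Lemma A.1(a) and (c),

$$
\log R_0=\frac d2\log n+\sum_{k<n}\lambda_k'\bar s_{k+1}-\frac12\sum_{k<n}\frac{S_k'\mathcal JS_k}{k^2}+O_P(1).
$$

Under $P_\theta$ the first sum is a martingale with variance $O(\log n)$. The second sum has mean $\operatorname{tr}\mathcal J\,\log n+O(1)$.

The process $S_k'\mathcal JS_k-k\operatorname{tr}\mathcal J$ is a martingale with second moment $O(k^2)$. Thus, for $k\le l$, the $k$th and $l$th terms of the second sum have covariance $O(l^{-2})$, and the variance of that sum is $O(\log n)$. Consequently,

$$
\log R_0=\kappa(\theta)\log n+O_P(\sqrt{\log n}). \tag{A.7}
$$

Let $G(z_{1:n})=p(z_{1:n}\mid X_{1:n})/\prod_kq_k(z_k)$. By (A.4), the expansion (A.7) also holds for $\log G(Z_{1:n})$.

Let $F$ be the event in (i) or in (ii), and put $\eta_n=P(F\mid X_{1:n})$. By M4 and Lévy's theorem, $\mathbb E|\eta_n-1_F|\to0$.

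*Part (i).* By (A.7), $R_0/N\to0$ in probability on $F$. In (A.1) we now have $\tau=n$, so $\mathbb E(|V_n-1|1_F)\to0$.

The run is independent of $\theta$ given $X_{1:n}$, and $\mathbb E(|V_n-1|\mid\theta,X_{1:n})\le2$. Using (A.2), we conclude that

$$
\mathbb E(D_n1_F)=\mathbb E(|V_n-1|\,\eta_n)\le\mathbb E(|V_n-1|1_F)+2\,\mathbb E|\eta_n-1_F|\to0 .
$$

*Part (ii).* We use the truncation argument of [4]. Given $X_{1:n}$, the paths $z^i$ are i.i.d., $W_n=N^{-1}\sum_iG(z^i)$, and each $G(z^i)$ has mean one. With probability at least $1-1/\log n$, therefore, $W_n$ equals

$$
W_n'=N^{-1}\sum_iG(z^i)\,1\{G(z^i)\le N\log n\}.
$$

The conditional mean of $W_n'$ is $P\{G(Z_{1:n})\le N\log n\mid X_{1:n}\}$. Hence

$$
\mathbb E(W_n'1_F)\le P\big(F\cap\{G(Z_{1:n})\le N\log n\}\big)+\mathbb E|\eta_n-1_F| .
$$

The right side tends to zero by (A.7), since $\kappa(\theta)>\alpha$ on $F$. ∎
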